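\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Ind}{Ind}
\def\fK{\mathbf k}  \def\kO{\mathcal O}
\def\gm{\mathfrak m} \def\gc{\mathfrak c} \def\gv{\mathfrak v}
\def\sH{\mathsf H}  \def\sQ{\mathsf Q}
\def\La{\Lambda}    \def\Ga{\Gamma}
\def\al{\alpha} \def\be{\beta} \def\la{\lambda}
\def\eps{\varepsilon} \def\vi{\varphi}
\def\sbe{\subseteq}
\def\gnr#1{\langle #1\rangle}
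\def\cm{Cohen--Macaulay}

\title{On tame and wild non-commutative curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a criterion for a primary order over a complete discrete valuation ring with algebraically closed residue field to be \cm\ tame, and prove that all other primary orders are \cm\ wild. The order need not be commutative and need not contain a field. The criterion also gives the \cm\ type of a class of non-commutative surface singularities in arbitrary characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The representation type of commutative reduced curve singularities is known. Those of finite \cm\ type were found by Jacobinski and by Drozd and Roiter (see \cite[Chapter 4]{lw}). Drozd and Greuel \cite{dg2,dg3}, using work of Dieterich \cite{di1,di2}, proved that any other one is tame if it dominates a singularity $T_{pq}$, and is wild otherwise. The non-commutative counterparts of these rings are the \emph{primary orders}. Drozd and Kirichenko \cite{dk} determined the primary orders of finite type in 1973. For orders containing a field, the tame--wild dichotomy \cite{dg1} and the semicontinuity of the number of parameters \cite{dg3} are also available. Drozd and Gavran \cite{dga} drew attention to how little is known beyond finite type for non-commutative singularities, and constructed tame examples of dimension two. To our knowledge, a tameness criterion for primary orders has been missing even in dimension one. In mixed characteristic it has also been missing for commutative orders, apart from special classes such as group rings (see \cite{di1}).

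In this paper we give such a criterion (Theorem~\ref{main}). To a primary order we attach a multiplicity $e$ and, if $e\le4$, a form of degree $e$, which plays the role of the tangent cone. The order is tame if $e\le2$ and wild if $e\ge5$. For $e=3$ the answer depends on one length, and for $e=4$ the order is tame if and only if the form has no triple factor.

In Section 2 we show that tameness passes from the associated graded order to the order itself, also in mixed characteristic. Section 3 treats the graded orders. They lead to bunches of semichains, as in \cite{dg2}, or to tubular problems, as in \cite{di1,di2}, or to a third case, which has no commutative analogue. In Section 4 we prove wildness, and Section 5 contains examples, including surface singularities.

The result has two limitations. The residue field is supposed algebraically closed (see Remark~\ref{scope}). In mixed characteristic, wildness is understood geometrically, as quadratic growth of the number of parameters.

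\section{Preliminaries}

Let $\kO$ be a complete discrete valuation ring with a prime element $\varpi$, field of fractions $K$ and algebraically closed residue field $\fK$. We write $\ell$ for the length of $\kO$-modules. An \emph{order} is an $\kO$-algebra $\La$, free of finite rank, such that $Q=K\La$ is semisimple. Its maximal \cm\ modules, or \emph{lattices}, are the left modules that are free of finite rank over $\kO$. The order is \emph{primary} if $\La/\rad\La$ is simple. It is then a matrix ring over a local order, so we suppose that $\La$ is local, with radical $\gm$. Thus $\La=\kO+\gm$ and $\varpi\in\gm$.

We have $Q=\prod_bQ_b$, where $Q_b$ is a matrix algebra over a finite extension of $K$ with a prime element $\varpi_b$. A hereditary order in $Q$ is a product of \emph{blocks} $H_b$, each the stabilizer of a chain of lattices \cite[\S39]{rei}. In a suitable basis $H_b$ is spanned by \emph{monomials} $\varpi_b^lE_{ij}$.

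To speak about families, we use the section $\xi\mapsto[\xi]$ of $\kO\to\fK$ given by a fixed coefficient field or, in mixed characteristic $p$, by the Teichm\"uller representatives. Let $E$ be a module of finite length with a finite decreasing filtration such that $\varpi F^i\sbe F^{i+1}$. Lift a homogeneous basis of $\gr E$ to elements $b_j$. Every element of $E$ is uniquely a sum $\sum[\xi_j]b_j$. We call $\xi_j$ its \emph{digits}, the \emph{weight} of $\xi_j$ being the degree of $b_j$. They identify $E$ with an affine space of dimension $\ell(E)$.

\begin{lemma}\label{digits}
Let $c_l\in F^{u_l}E$ have the image $\bar c_l\in\gr^{u_l}E$. A digit of weight $w$ of $\sum_l[\xi_l]c_l$ equals the corresponding coordinate of $\sum_{u_l=w}\xi_l\bar c_l$, plus a homogeneous expression of degree one in those $\xi_l$ for which $u_l<w$. This expression is linear if $\kO$ contains a field, and is a polynomial in $p$-power roots of the $\xi_l$ otherwise.
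\end{lemma}
\begin{proof}
Expand the $c_l$ in digits and collect the terms in the order of increasing weight. In mixed characteristic use the Witt formula $[f]+[g]=[f+g]+\sum_{n\ge1}p^n[S_n(f,g)]$. Here $S_n$ is a polynomial in $p$-power roots of $f,g$, homogeneous of degree one, and $p$ raises the filtration.
\end{proof}

So sums and bilinear maps are constructible in terms of digits. The lattices lying between two fixed $\kO$-lattices of a $Q$-module are parametrized, through their generators, by a constructible set. Up to isomorphism, finitely many such sets contain all lattices of a given $\kO$-rank $r$. Isomorphism and indecomposability are constructible conditions, since they can be tested modulo a fixed power of $\varpi$ (see the proof of Lemma~\ref{nil}). Quotients by constructible equivalence relations exist among constructible sets \cite[\S3.2]{mar}. Hence the isomorphism classes of lattices of rank $r$ form a constructible set $\Lat_r$, and the indecomposable ones form a constructible subset $\Ind_r$.

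\begin{defin}
The order $\La$ is \emph{tame} if $\dim\Ind_r\le1$ for all $r$. (This includes the orders of finite type.) It is \emph{wild} if $\limsup r^{-2}\dim\Lat_r>0$.
\end{defin}

A wild order has families of non-isomorphic indecomposable lattices of arbitrarily large dimension. An overring of a tame order is tame.

There is a hereditary order $H\supseteq\La$ with $\gm\sbe\rad H$. Indeed, the image of $\gm$ in the semisimple quotient of a maximal overring is nilpotent, hence strictly triangular in some basis, and we can take the preimage of the triangular matrices.

\begin{defin}
An \emph{envelope} of $\La$ is an order $H$ which is maximal among the hereditary overrings with $\gm\sbe\rad H$. We fix any envelope and set
\[
J=\rad H,\qquad D=H/J,\qquad I=H\gm H,\qquad e=\ell(H/I).
\]
\end{defin}

If $\La$ is commutative, $H$ is its normalization and $e$ is its multiplicity.

\begin{lemma}\label{env}
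If $e\le4$, one of the following holds.
\begin{itemize}
\item[(B)] $D\simeq\fK^s$ and $I=xH=Hx$ for some $x\in\gm$. On each block $I$ is a power of $J$, and $I=J$ on each non-commutative block.
\item[(M)] $H$ is the ring of $2\times2$ matrices over a discrete valuation ring, $I=J$ and $e=4$.
\end{itemize}
\end{lemma}
\begin{proof}
If $D$ is not commutative, we get (M), since $I\sbe J$. Otherwise let $1_1,\dots,1_s$ be the diagonal primitive idempotents of $H$. Suppose that $1_i$ belongs to a non-commutative block and $\gm1_i\sbe J^2$. This block is the stabilizer of a complete chain $(L_j)$ of period $n\ge2$ with $L_0\simeq H1_i$, and $\gm L_0\sbe L_2$. Deleting all $L_{1+jn}$, we get a bigger hereditary order whose radical contains $\gm$, which is impossible. So $I=J$ on such blocks. Thus all maps $\gm\to I1_i/JI1_i\simeq\fK$ are non-zero linear forms on $\gm/\gm^2$. Take for $x$ an element where none of them vanishes.
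\end{proof}

For $e\le4$ we define the \emph{norm form} on the vector space $\gm/\gm^2$ by
\[
\Phi(y)=\det\big(H/I\xrightarrow{\ y\ }I/I^2\big).
\]
It has degree $e$ and is defined up to a non-zero scalar. In case (B) let $m_i=\ell(H1_i/I1_i)$, and let $\la_i(y)$ be the $i$-th coordinate of $x^{-1}y$ in $D$. Then $e=\sum m_i$, $\la_i(x)=1$ and $\Phi=\prod\la_i^{m_i}$. We call $(m_1,\dots,m_s)$ the \emph{type} of $\La$. In case (M) let $\gv$ be the image of $\gm$ in $J/J^2\simeq M_2(\fK)$. Then $\Phi$ is induced by the restriction of $\det^2$ to $\gv$.

\begin{theorem}\label{main}
A local order $\La$ is tame if and only if one of the following conditions holds:
\begin{enumerate}
\item $e\le2$.
\item $e=3$ and $\ell\big(\La/(\La\cap I^2J)\big)\ge4$.
\item $e=4$ and $\Phi$ is not divisible by the cube of a linear form \textup(in particular, $\Phi\ne0$\textup).
\end{enumerate}
Otherwise it is wild.
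\end{theorem}

In particular, the validity of these conditions does not depend on the envelope.

\begin{remk}\label{scope}
If $\kO=\fK[[t]]$, then by \cite{dg1} either the indecomposable lattices of each rank lie in finitely many one-parameter families, or there is a family of lattices over $\fK\gnr{x,y}$ that preserves indecomposability and non-isomorphism. So in this case the theorem holds with the usual algebraic meaning of both words.

An order over $\mathbb Z_p$ can be studied after extending scalars to the Witt ring of $\overline{\mathbb F}_p$. The theorem applies when the result is a product of primary orders, for instance, to all commutative orders. It does not cover primary $\mathbb Z_p$-orders whose centre has a smaller residue field than the order itself.
\end{remk}

\section{Reduction to graded orders}

\begin{defin}
Give the monomial $\varpi_b^lE_{ij}$ the weight $ld_b+c_{bi}-c_{bj}$, where $d_b>0$ and $c_{bi}$ are integers, and let $F^nQ$ be spanned by the monomials of weight at least $n$. We call $F$ a \emph{weight filtration} if each block $H_b$ equals $F^{j_b}Q_b$ for some $j_b$.
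\end{defin}

Set $\sQ=\gr Q$ and $\sH=\gr H$. The algebra $\sQ$ is a product of graded matrix algebras over rings $\fK[t_b^{\pm1}]$, so all graded $\sQ$-modules are direct sums of shifted columns. We use two kinds of weight filtrations.

In case (B) let $\pi_i$ be the monomial generating $Je$ for the idempotent $e=1_i$. We call it an \emph{arrow}, and a \emph{loop} if its block is commutative. The arrows can be given arbitrary positive weights. Then $\sH=D[\pi]$, where $\pi=\sum\pi_i$, and conjugation by $\pi$ permutes the $1_i$.

In case (M) we use either the $J$-adic filtration, or the one in which the prime element has weight $3$ and $E_{12}$ has weight $\pm1$. Here $\sH=D[t]$ with a central $t$. We also write $\sH=D[\pi]$, where $\pi=gt$ with any invertible $g\in D$.

The completion $\La'$ of $\gr\La$ is an order in $D[[\pi]]$. It is local, since $(\gr\gm)^n\sbe\gr(\gm^n)$. To compare it with $\La$, we count parameters by means of nilpotent endomorphisms, as is done for quivers in the proof of Kac's theorem (see \cite{kr}).

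Choose $0\ne\theta\in\kO$ such that $\gc=\theta H\sbe\gm$, and denote the reduction modulo $\gc$ by a bar. For an $H$-lattice $P$ and an integer $n$, let $X\sbe\bar P^n$ be the open set of tuples which generate $\bar P$ over $H$. Set $E=M_n(\bar\La)\times\End_H\bar P$ and
\[
Z=\{(v,\al,\be)\in X\times E\mid \al v=\be(v),\ \al\text{ and }\be\text{ are nilpotent}\}.
\]
The next lemma holds for any hereditary overring $H$.

\begin{lemma}\label{nil}
$\La$ is tame if and only if $\dim Z\le\ell(E)$ for all $n$ and $P$.
\end{lemma}
\begin{proof}
The points $v\in X$, considered as maps $\bar\La^n\to\bar P$, are the objects of a Krull--Schmidt category. Its isomorphism classes are the orbits of $E^\times$. The preimage $M\sbe P$ of $v(\bar\La^n)$ is a $\La$-lattice with $HM=P$, and every lattice arises in this way. Each $v$ is the direct sum of copies of $\bar\La\to0$ and of the projective cover of $M/\gc P$. Isomorphisms of the modules $\bar P$ lift to the projective modules $P$. Therefore the indecomposable objects other than $\bar\La\to0$ correspond bijectively to the indecomposable lattices.

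Let $X_\nu\sbe X$ consist of the objects with $\nu$ indecomposable summands. We see that $\La$ is tame if and only if $\dim(X_\nu/E^\times)\le\nu$ for all $n,P,\nu$. The orbit of $v\in X_\nu$ has dimension $\ell(E)-\ell(\End v)$. The semisimple quotient of $\End v$ is $\prod M_{n_i}(\fK)$ with $\sum n_i=\nu$, so the nilpotent endomorphisms form a set of dimension $\ell(\End v)-\nu$. Hence
\[
\dim Z=\ell(E)+\max_\nu\big(\dim(X_\nu/E^\times)-\nu\big).\qedhere
\]
\end{proof}

For orders containing a field, the next result is close to the semicontinuity theorems of \cite{dg3}. A degeneration from Witt vectors to power series is also used, for affine Grassmannians, in \cite{ban}.

\begin{prop}\label{degen}
If $\La'$ is tame for some weight filtration, then $\La$ is tame.
\end{prop}
\begin{proof}
Let $Z_1$ be an irreducible component of $Z$. It is stable under multiplication of $(\al,\be)$ by $[\xi]$, so it contains a point $(v,0,0)$. Lift $v$ to generators $v_j$ of $P$ and filter $V=QP$ by $F^iV=\sum_j(F^iQ)v_j$. Then $P=\bigoplus_bF^{j_b}V_b$, so the images of the $v_j$ in $\gr^0V$ generate $\gr P$ over $\sH$. Lifting a decomposition of $\gr V$, we see that the filtered module $V$ is a sum of shifted columns. Hence $\End_HP$ is spanned by monomials and $\gr\End_HP=\End_{\sH}(\gr P)$. The induced filtration on $\bar P$ and $E$ thus has the following property: $\gr\bar P$ and $\gr E$ are the data of Lemma~\ref{nil} for $\La'$, the ideal $\gr\gc$ and the lattice $\gr P$. Let $Z'$ be the corresponding variety.

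Identify $\bar P^n\times E$ with $\gr\bar P^n\times\gr E$ by digits. For $\eta\in\fK^\times$ let $\rho_\eta$ multiply each digit of weight $w$ by $\eta^w$. Transport the additions and multiplications by $\rho_\eta$. By Lemma~\ref{digits}, the transported operations are those of the graded objects, plus terms containing positive powers of $\eta$. The equations $\al v=\be(v)$ and $\al^{\ell(E)}=\be^{\ell(E)}=0$ only involve these operations.

Let $Y$ be the closure of $\{(\eta,\rho_\eta z)\mid\eta\ne0,\ z\in Z_1\}$. Its fibre $Y_0$ over $\eta=0$ satisfies the equations of $Z'$. As $Y$ is irreducible, every component of $Y_0$ has dimension $\dim Z_1$. The limit of $\rho_\eta(v,0,0)$ belongs to $Y_0$ and satisfies the open condition of generation. Therefore $\dim Z_1\le\dim Z'\le\ell(E)$.
\end{proof}

Suppose now that $\sH=D[\pi]$ is graded with $\sH_0=D$ and no negative components, and let $A\sbe\sH$ be a graded subalgebra of finite codimension. A \emph{graded lattice} is a finitely generated graded $A$-submodule $G$ of a graded $\sQ$-module. It has \emph{width} at most $w$ if, after a shift, $G_i=0$ for $i<0$ and $G_i=(\sQ G)_i$ for $i\ge w$.

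Fix a central homogeneous element $t\in A$ of degree $d>0$, invertible in $\sQ$. If $G$ is indecomposable, the degree zero part of the finite dimensional algebra $\End_AG/(t)$ is local. So this algebra is local, and its elements of non-zero degree lie in the radical \cite{gg}. It follows that the completion $\hat G$ is indecomposable and determines $G$ up to a shift.

\begin{lemma}[Cf. \cite{ds}]\label{gradable}
If the widths of indecomposable graded $A$-lattices are bounded, every indecomposable $\hat A$-lattice $M$ is the completion of a graded one.
\end{lemma}
\begin{proof}
Let $w$ be a bound and $N=w+2d$. Consider the graded $\sQ$-module $\tilde W=\bigoplus_{i\in\mathbb Z}(\sQ M)u^i$, where $a\cdot vu^i=(av)u^{i+\deg a}$, and its $A$-submodule $\tilde M=\bigoplus Mu^i$. The $\sQ$-submodule generated by $Mu^0,\dots,Mu^{d-1}$ is $\bigoplus B_iu^i$, where the $B_i$ are full $\fK[[t]]$-lattices and $B_{i+d}=tB_i$. Choose $n$ such that $t^nB_i\sbe M\sbe t^{-n}B_i$ for $|i|\le N$, and set $B^\pm=\bigoplus t^{\pm n}B_iu^i$.

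The image $G'$ of $\tilde M\cap B^-$ in $B^-/B^+$ is a graded lattice, and $G'_0/tG'_{-d}=M/tM$. So it has an indecomposable summand $G$ with $G_0\ne tG_{-d}$. Then $G_i=(\sQ G)_i$ for $i\ge w$, and $G_i=0$ for $i\le-w-d$.

Split the maps $B^-\to\tilde W$ and $B^-\to B^-/B^+$ over $\sQ$. We obtain graded homomorphisms $\al:\sQ G\to\tilde W$ and $\be:\tilde W\to\sQ G$ such that $\be\al=1$, and such that $\al(G_i)\sbe Mu^i$ and $\be(Mu^i)\sbe G_i$ for $|i|\le N$. These inclusions hold for all $i$. Indeed, for $i>N$ we have $G_i=tG_{i-d}=(\sQ G)_i$. For $i<-N$ a power of $t$ maps $\be(Mu^i)$ into some $G_j=0$ with $-N\le j<-N+d$.

Putting $u=1$ in $\al$ gives a homomorphism $\hat G\to M$, and $v\mapsto\sum_i\be(vu^i)$ is a homomorphism $M\to\hat G$. The degree zero component of their composition is the identity of $G$. So the composition is invertible and $M\simeq\hat G$.
\end{proof}

\section{Tame case}

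We begin with two classes of orders in $D[[\pi]]$. The commutative orders of the first class are treated in \cite{dg2}, in connection with the singularities $P_{pq}$.

\begin{lemma}\label{chains}
Let $1=\eps_1+\eps_2$, where $\eps_h\in D$ are idempotents. Let $x\in D[\pi]$ be invertible in $\sQ$, and let conjugation by $x$ permute $\eps_1,\eps_2$. Suppose that each non-zero $\eps_h$ is of one of the following kinds:
\begin{itemize}
\item[(a)] $D=\fK^s$, $\eps_h=1_i$, $\pi_i$ is a loop and $x\eps_h\in\fK\pi_i^2$.
\item[(b)] $D=\fK^s$, $\eps_h=1_i+1_j$ and $x\eps_h\in\pi D$.
\item[(c)] $D=M_2(\fK)$, $\eps_h=E_{hh}$ and $x\in\pi D$.
\end{itemize}
Then every order in $D[[\pi]]$ containing $x\eps_1$ and $x\eps_2$ is tame.
\end{lemma}
\begin{proof}
Grade $\sH$ so that $\deg x=2$, and set $\Ga=(\fK\eps_1+\fK\eps_2)[x]+x^n\sH$. For large $n$ our order contains $\fK+x\hat\Ga$, so we may suppose that they coincide.

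A graded $\Ga$-lattice $G$ in $W=\sQ G$ is given by the filtrations of the spaces $\eps_hW_r$ ($r=0,1$) by the subspaces $\eps_hx^{-j}G_{r+2j}$. In the cases (a) and (c) the action of $\sQ$ identifies these spaces in pairs, so we get vector spaces with two filtrations. They are sums of one-dimensional ones. In the case (b) we get one filtration on a direct sum of two spaces, that is, a representation of a Dynkin quiver of type $D$. An indecomposable one is either one-dimensional, or is $\fK\oplus\fK$ filtered by the diagonal.

Thus an indecomposable $G$ has a homogeneous $\fK[x]$-basis of one or two elements, each fixed by some $\eps_h$. We call such an element $p$ a \emph{point of side} $h$. The other basis element $q$, if it exists, is its \emph{partner}. Put $d(p)=\deg q-\deg p$, and $d(p)=0$ if there is no partner. Shift $G$ so that $\deg p=0$. Then $G$ embeds in $\sQ\eps_h$ as follows, where $d=d(p)$:
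\begin{itemize}
\item[(a)] $p=1_i$, $q=\pi_i^d$, with $d$ odd.
\item[(b)] $p=1_i+1_j$, $q=x^{d/2}1_i$ if $d>0$; $p=1_i$, $q=x^{d/2}(1_i+1_j)$ if $d<0$; $p=1_i$ or $p=1_j$ if $d=0$. Here $d$ is even.
\item[(c)] $p=E_{hh}$, $q=x^{d/2}E_{h'h}$, with $h'\ne h$ and $d$ even.
\end{itemize}
Since $x^n\sH G\sbe G$, the number $|d|$ is bounded. So there are finitely many $G$ up to a shift. By Lemma~\ref{gradable}, all $\hat\Ga$-lattices are sums of their completions.

The points of one side, ordered by $d$, form a semichain: the only incomparable points are the two without partners in (b). If $p\in G$ and $p'\in G'$ have the same side and $d(p)>d(p')$, there is a homomorphism $G\to G'$ which, modulo $xG'$, maps $p$ to $p'$ and the partner of $p$ to zero. In (a) and (c), and in (b) when $d(p)d(p')>0$, it is the inclusion. Otherwise it is, up to a sign, the projection onto a lattice with $d=0$, the inclusion of such a lattice, or their composition.

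Let $M$ be a lattice over our order and $N=\hat\Ga M$. Then $xN\sbe M$, and $M$ is determined by the embedding $M/xN\to\eps_1(N/xN)\oplus\eps_2(N/xN)$. This is a pair of matrices with common columns, whose rows are divided into stripes indexed by the points. The following operations preserve the isomorphism class of $M$:
\begin{itemize}
\item simultaneous transformations of columns;
\item transformations of rows inside a stripe, made simultaneously in the stripe of the partner;
\item additions of rows of a stripe $p$ to those of a stripe $p'$ of the same side with $d(p)>d(p')$.
\end{itemize}
A decomposition of the pair of matrices gives a decomposition of $M$. These operations define the representations of a \emph{bunch of semichains}. Its indecomposable representations of each dimension lie in finitely many one-parameter families \cite{nr,bon}. Hence the order is tame.
\end{proof}

\begin{prop}\label{pencil}
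Let $a\in D$ and $c$ satisfy one of the following conditions:
\begin{enumerate}
\item $D=\fK^4$, $c=1$ and no three coordinates of $a$ are equal.
\item $D=\fK^3$, $c=2$ and $a$ is not a scalar.
\item $D=M_2(\fK)$, $c=1$ and $a$ has two different eigenvalues.
\end{enumerate}
Then every order in $D[[\pi]]$ containing $\pi$ and $\pi^ca$ is tame.
\end{prop}
\begin{proof}
We may suppose that the order is the completion of $A=\fK\gnr{\pi,\pi^ca}+\pi^N\sH$, graded by $\deg\pi=1$. Set $a_i=\pi^{-i}a\pi^i$. A graded lattice $G$ is given by the $D$-module $W=(\sQ G)_0$ and the subspaces $U_i=\pi^{-i}G_i$. They are zero for $i\ll0$, equal $W$ for $i\gg0$, and satisfy
\begin{equation}\label{chain}
U_i\sbe U_{i+1},\qquad a_iU_i\sbe U_{i+c}.
\end{equation}

Consider the diagrams $Z=(U^1\to\dots\to U^c\to W)$, where the $U^j$ are vector spaces and $W$ is a $D$-module. They are the representations of a quiver of type $\tilde D_4$ in the cases (1) and (2), and of the Kronecker quiver in the case (3). We use their structure as described in \cite[Chapter 3]{rin}. Let $R(a)$ be the diagram $\gnr{1,a}\sbe D$ if $c=1$, and $\fK\sbe\gnr{1,a}\sbe D$ if $c=2$. It has generators $u\in U^1$ and $u'\in U^c$ with the single relation $au=u'$ in $W$, and this presentation is a projective resolution. So, if the maps in $Z$ are inclusions,
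\begin{equation}\label{homext}
\begin{split}
\Hom(R(a),Z)&=\{u\in U^1\mid au\in U^c\},\\
\Ext^1(R(a),Z)&=W/(aU^1+U^c).
\end{split}
\end{equation}

The representation $R(a)$ is regular. In the case (3) it is the sum of the two simple regular representations given by the eigenlines of $a$. Otherwise let $a=(\al_1,\dots,\al_s)$. If all $\al_i$ are different, $R(a)$ is simple regular and homogeneous. If, say, $\al_1=\al_2$, it is an extension of the two simple regular representations supported on $\{1,2\}$ and on its complement. It then belongs to the tube of rank two defined by this partition. So one of the following three cases occurs.

\smallskip
\emph{Case} 1: \emph{either $\al_1=\al_2$ and conjugation by $\pi$ preserves the above partition, or $D=M_2(\fK)$ and $a,a_1$ have a common eigenline.}

In the first situation we may suppose that $\al_1=\al_2=0$. The other coordinates are then non-zero. Give $\pi_1,\pi_2$ the weight $1$ and the other arrows the weight $2$. The graded order contains $\pi_1+\pi_2$ and $\pi^ca$. Lemma~\ref{chains} applies to it with $\eps_1=1_1+1_2$ and $x=\pi_1+\pi_2+\pi^ca$.

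In the second situation we may suppose that $a=E_{11}$. The order contains $tgE_{11}$ and $tgE_{22}$, where $\pi=gt$, and $g$ has a zero entry. So $g$ is an invertible monomial matrix $g'$ plus at most one further entry. Give $t$ the weight $3$ and $E_{12}$ the weight $\pm1$, choosing the sign so that the further entry is the heavier one in its column. Lemma~\ref{chains} applies to the graded order with $x=tg'$.

In both situations our order is tame by Proposition~\ref{degen}.

\smallskip
\emph{Case} 2: \emph{$D=\fK^s$, all $\al_i$ are different and $R(a_1)\simeq R(a)$.}

Then $\gnr{1,a_i}=u_i\gnr{1,a}$ for some units $u_i\in D$, and we can take $u_i=1$ if $c=2$. Choose units $g_i$ with $g_{i+1}=u_ig_i$ and replace $U_i$ by $g_i^{-1}U_i$. This turns \eqref{chain} into the same conditions with all $a_i=a$. They describe the graded lattices over $S/(f)$, where
\[
S=\fK[X,Y],\quad\deg X=1,\quad\deg Y=c,\quad f=\textstyle\prod_i(Y-\al_iX^c).
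\]
Such a lattice has a minimal free resolution $G=F_0/F_1$ over $S$, with $fF_0\sbe F_1\sbe F_0$. Graded free $S$-modules correspond to vector bundles on the projective line with one point of weight $c$. A pair $F_1\sbe F_0$ as above amounts to such a bundle together with a subspace of its fibre at each zero of $f$. So it is a vector bundle $\mathcal E$ on a weighted projective line of tubular type $(2,2,2,2)$ \cite{gl,len}.

If $G$ is indecomposable, so is $\mathcal E$. Indecomposable bundles on a tubular line are semistable, and those of a given class in $K_0$ depend on at most one parameter \cite{gl,lm}. If $S(-i)$ and $S(-j)$ are summands of $F_0$, there are non-zero maps
\[
\big(fS(-i)\sbe S(-i)\big)\to\mathcal E\to\big(S(-j)\sbe S(-j)\big),
\]
whose outer terms are line bundles. Semistability bounds $j-i$ by a constant. Since $S/(f)\supseteq\pi^4\sH$, the width of $G$ is bounded. By Lemma~\ref{gradable}, $\hat A$ is tame.

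\smallskip
\emph{Case} 3: \emph{no tube contains summands of both $R(a)$ and $R(a_1)$.}

The same then holds for $R(a_{i-1})$ and $R(a_i)$ for every $i$. If $Z$ is indecomposable and $\Hom(R(a_{i-1}),Z)\ne0$, then $Z$ is preinjective or lies in the tube of a summand of $R(a_{i-1})$. Hence $\Ext^1(R(a_i),Z)=0$. So, for a graded lattice $G$, we can write
\[
(U_i\sbe\dots\sbe U_{i+c-1}\sbe W)=Z'\oplus Z'',
\]
where $\Hom(R(a_{i-1}),Z')=0$ and $\Ext^1(R(a_i),Z'')=0$. Let $W=W'\oplus W''$ accordingly. By \eqref{chain} and \eqref{homext}, $U_{i-1}\sbe W''\sbe U_{i+c}$. Thus all $U_j$ are compatible with this decomposition.

If $G$ is indecomposable, it follows that, for every $i$, either $U_{i-1}=0$ or $U_{i+c}=W$. So, after a shift, $U_{-1}=0$ and $U_{c+1}=W$. Besides the inclusions, the only condition left in \eqref{chain} is $aU_0\sbe U_c$. Hence these data also define an indecomposable graded lattice over the algebra $\fK[\pi,\pi^ca]+\pi^{c+1}D[\pi]$ with a \emph{central} $\pi$. The completion of that algebra is tame by Case 1 or 2. So the indecomposable $G$ of each rank depend on at most one parameter, and Lemma~\ref{gradable} finishes the proof.
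\end{proof}

We return to a local order $\La$ with $e\le4$ and define its \emph{natural filtration}. In case (M) it is the $J$-adic one, and we set $m=1$. In case (B) we set $m=\max m_i$ and give $\pi_i$ the weight $m/m_i$. In both cases $I=F^mQ$ and $I^2J=F^{2m+1}Q$. In case (B) we denote the symbol of $x$ again by $x$. Rescaling the arrows of $\sH$, we may suppose that $x=\sum\pi_i^{m_i}$. The image of $y\in\gm$ in $\sH_m$ is $\sum\la_i(y)\pi_i^{m_i}$.

\begin{proof}[Proof of tameness in Theorem~\ref{main}]
By Proposition~\ref{degen}, it is enough to prove that the graded order $\La'$ for the natural filtration is tame. If $e=1$, it is a discrete valuation ring. If $e=2$, Lemma~\ref{chains} applies with $\eps_2=0$.

Let $e=3$. Condition (2) means that $\gr\La$ contains a homogeneous element $y\notin\fK[x]$ with $m\le\deg y\le2m$. For the type $(1,1,1)$ we may suppose, multiplying by $x$, that $y=\pi^2a$, and Proposition~\ref{pencil} applies. For the type $(3)$, and for the type $(2,1)$ with $\deg y=3$, the ring $\fK[[x,y]]$ is one of the singularities $E_6,E_8,E_7$. They are of finite type in every characteristic \cite[Chapter 4]{lw}. For the type $(2,1)$ with even $\deg y$, the order $\La'$ contains $\pi_1^2+\pi_2$ and $\pi_2^2$. Apply Proposition~\ref{degen} once more, with the weights $(1,3)$. We get an order containing $\pi_1^2$ and $\pi_2^2$, which is tame by Lemma~\ref{chains}.

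Let $e=4$, in case (B). Condition (3) excludes the types $(4)$ and $(3,1)$. For the type $(1,1,1,1)$, Proposition~\ref{pencil} applies with $a=(\la_i(y))$ for a general $y\in\gm$. For the type $(2,2)$ we have $\la_1\ne\la_2$, so $\La'$ contains $\pi_1^2$ and $\pi_2^2$, and Lemma~\ref{chains} applies. For the type $(2,1,1)$ we have $\la_1\ne\la_2,\la_3$. So $\La'$ contains $\al_2\pi_2+\al_3\pi_3$ with $\al_2\al_3\ne0$. Its graded order for the weights $(1,3,3)$ also contains $\pi_1^2$, and Lemma~\ref{chains} applies to it.

In case (M), condition (3) means that $\det|_\gv$ is not the square of a linear form. Then its restriction to a general plane in $\gv$ has two different linear factors. This plane has a basis $g,ga$, where $g$ is invertible and $a$ has two different eigenvalues. Proposition~\ref{pencil} applies with $\pi=gt$.
\end{proof}

\section{Wild case}

Now suppose that none of the conditions of Theorem~\ref{main} holds.

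If $e\ge5$, consider the subspaces of dimension $2n$ in $(H/I)^n$ that generate this module over $H$. Their preimages in $H^n$ are $\La$-lattices. Two of these are isomorphic only if the subspaces are in one orbit of $GL_n(H/I)$. This gives at least $2n(en-2n)-en^2=(e-4)n^2$ parameters, so $\La$ is wild.

Let $e\in\{3,4\}$. We use the natural filtration, and set $w=2m$ if $e=3$ and $w=m$ if $e=4$. Let $W$ be a finitely generated graded $\sQ$-module, and let $V$ be the sum of shifted columns of $Q$ such that $\gr V=W$. We write $\Aut W$ for the group of automorphisms of degree zero. Call a graded subspace $G\sbe W$ \emph{admissible} if
\[
G_i=0\ \ (i<0),\qquad G_i=W_i\ \ (i>w),\qquad(\gr\La)G\sbe G.
\]

Every admissible $G$ equals $\gr M$ for some $\La$-lattice $M\subset V$. Indeed, if $e=4$, let $M$ be spanned over $\kO$ by $F^{m+1}V$ and by liftings of bases of $G_0,\dots,G_m$. Then $\gm M$, and in particular $\varpi M$, lies in the preimage of $G_m$ in $F^mV$, whence the claim. If $e=3$, every element of $\La$ is congruent to some $[\xi_0]+[\xi_1]x+[\xi_2]x^2$ modulo $F^{2m+1}Q$. So we can take the $\La$-module generated by $F^{2m+1}V$ and by a lifting of a homogeneous $\fK[x]$-basis of $G$.

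Call $G$ \emph{balanced} if no non-zero $\sQ$-endomorphism of $W$ of negative degree maps $G$ into itself. This is so, for instance, if $G_0$ generates $W$.

\begin{lemma}\label{count}
Let $G_\tau\sbe W$ be a family of admissible subspaces over an irreducible variety $T$, one of which is balanced. Suppose that, for each $\tau$, the set of $\tau'$ with $G_{\tau'}\in(\Aut W)G_\tau$ has dimension at most $g$. Then $\dim\Lat_r\ge\dim T-g$, where $r=\dim_KV$.
\end{lemma}
\begin{proof}
Let $\Omega\sbe T\times T$ consist of the pairs with no non-zero $\sQ$-linear maps of negative degree in either direction. It is open, since only finitely many degrees can occur. So $T_0=\{\tau\mid(\tau,\tau)\in\Omega\}$ is open and non-empty.

Let $\gr M=G_\tau$ and $\gr M'=G_{\tau'}$, where $(\tau,\tau')\in\Omega$, and let $f:M\to M'$ be an isomorphism. The leading term of $f\in\End_QV$ is a non-zero homogeneous map $G_\tau\to G_{\tau'}$, so $f$ preserves the filtration. The same holds for $f^{-1}$. Hence $G_{\tau'}\in(\Aut W)G_\tau$.

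Consider the constructible set of pairs $(\tau,[M])\in T_0\times\Lat_r$ such that $\gr M=G_\tau$. It maps onto $T_0$. By what we have just proved, its fibres over $\Lat_r$ have local dimension at most $g$ at every point.
\end{proof}

In each remaining case we give a family with $\dim T>g$. Unless stated otherwise, $\tau\mapsto G_\tau$ is injective and $g=\dim\Aut W$. If all dimensions are multiplied by $n$, then $\dim T-g$ is multiplied by $n^2$, and the new family contains $G^n$ for a balanced $G$. Thus each of these families proves wildness.

\subsection*{The cases when $\gr\La$ agrees with $\fK[x]$ in degrees at most $w$}
These are all types with $e=3$, the type $(4)$, and the type $(2,2)$ with $\la_1=\la_2$. Let $T$ consist of the graded $\fK[x]$-lattices in $W$ that have $n_i$ basis elements of degree $i$, where $0\le i\le w+m$. It is a product of flag varieties of the spaces $W_0,\dots,W_{m-1}$, so
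\[
\dim T=\tfrac12\Big(\sum_{r=0}^{m-1}(\dim W_r)^2-\sum_in_i^2\Big).
\]
We use the following data, where $\sQ(1)$ is the shift of $\sQ$.
\[
\begin{array}{c|c|l|c|c}
\text{type}&W&(n_0,n_1,\dots)&\dim T&g\\ \hline
(1,1,1)&\sQ^2&(2,1,1,2)&13&12\\
(2,2)&\sQ^2&(2,2,1,2,1)&9&8\\
(3)&\sQ^7&(2,3,3,2,2,2,2,2,2,1)&50&49\\
(4)&\sQ^7&(3,4,4,4,3,3,3,3,1)&51&49\\
(2,1)&\sQ^2\oplus\sQ(1)^2&(1,2,2,2,2,2,1)&25&24
\end{array}
\]
In the first two rows a general $G_0$ generates $W$, so a general $G$ is balanced.

For the other rows let $\mu(G)$ be the mean degree of a homogeneous $\fK[x]$-basis of $G$. Call $G$ \emph{semistable} if $\mu(G\cap W')\ge\mu(G)$ for all non-zero graded $\sQ$-submodules $W'\sbe\sQ G$. If $f:G\to G'$ is a non-zero $\sQ$-linear map of degree $d$ between semistable lattices, then $\mu(G')\le\mu(fG)\le\mu(G)+d$. So a direct sum of semistable lattices whose mean degrees differ by less than $1$ is balanced. Write $t=\pi_1$.

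For the type $(3)$ take the sum of the seven lattices with the bases $t^{3i},t^{3j+1},t^{3l+2}$, where $(i,j,l)$ is $(3,0,0)$ or a permutation of $(0,1,2)$. For the type $(4)$ take the seven lattices with the bases $t^{4i_r+r}$ ($0\le r\le3$), where $(i_0,\dots,i_3)$ is $(2,0,0,0)$ or a permutation of $(1,1,0,0)$. In both cases the summands lie in simple graded modules and have the same mean degree.

For the type $(2,1)$ consider $\fK[t^{\pm1}]\oplus\fK[\pi_2^{\pm1}]b$, where $\deg b=i$. Take the lattices with the bases $t^i+b,\,t^{i'},\,t^j$ for
\[
(i,i',j)=(0,6,3),\ (2,4,3),\ (1,5,2),\ (1,5,4).
\]
Their mean degrees are $3,\,3,\,8/3,\,10/3$. Their intersections with the two proper submodules have the mean degrees $i'$ and $(i'+j)/2$, so they are semistable. Their sum is balanced and belongs to $T$.

\subsection*{The type $(1,1,1,1)$ with $\la_1=\la_2=\la_3$}
Set $\eps=1-1_4$ and $U=\pi^{-1}G_1\sbe W_0$. Then $G$ is admissible if $U\supseteq\eps G_0+1_4W_0$. Let the spaces $1_iW_0$ have the dimensions $2,2,2,1$. Take a general plane $G_0$, which generates $W$, and any $U$ of dimension $5$ with this property. Then $\dim T=10+4$ and $g=13$.

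\subsection*{The type $(2,1,1)$ with $\la_1=\la_2$}
Set $\eps=1_1+1_2$. Then $G$ is admissible if $x^{-1}G_2\supseteq\eps G_0+1_3G_0$. In a space $E$ of dimension $6$ choose subspaces $K_0,K_1,K_1'$ of dimension $3$ and a flag $K_2\subset L_2$ of dimensions $2,4$. They depend on $39$ parameters. Define $W$ by its components at $1_1,1_2,1_3$:
\[
W_0=E\oplus E\oplus(E/K_0\oplus L_2/K_2),\qquad W_1=E\oplus E/K_1\oplus E/K_1',
\]
where $\pi_1$ identifies the first components. Locally on the parameter space we can trivialize the quotients, so that $W$ is fixed. Set
\begin{gather*}
G_0=\{(v,v,\bar v,0)\mid v\in E\},\qquad G_1=\{(v,\bar v,\bar v)\mid v\in E\},\\
x^{-1}G_2=\eps G_0+1_3G_0+\{(v,0,0,\bar v)\mid v\in L_2\}.
\end{gather*}
All five subspaces of $E$ can be recovered from $G$. For instance, $K_0=1_1(G_0\cap\ker1_3)$, $K_2=E\cap x^{-1}G_2$ and $L_2=E\cap\eps x^{-1}G_2$. So we can take $g=\dim GL(E)=36$.

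An endomorphism of negative degree preserving $G$ kills $G_0$, hence it kills $1_1W$. So its image lies in $\ker1_1$, which meets $G_0$ and $G_1$ in zero. Therefore it kills $G_0,G_1,G_2$, which generate $W$. Thus $G$ is balanced.

\subsection*{The type $(3,1)$}
In a space $E$ of dimension $6$ choose flags $K_1\subset L_1$ and $K_2\subset L_2$ of dimensions $2,4$, and a flag $L_0\subset K_3\subset L_3$ of dimensions $1,3,5$. They depend on $37$ parameters. Put $K_0=0$ and $t=\pi_1$. Let $W=E[t^{\pm1}]\oplus Y$, where $Y$ is freely generated over $\fK[\pi_2^{\pm1}]$ by the spaces $L_i/K_i$ placed in the degrees $i=0,\dots,3$. For these $i$ let $G_i=\{vt^i+\bar v\mid v\in L_i\}$, and add $\pi_2G_0$ to $G_3$. Since $L_0\sbe K_3$, this $G$ is admissible. The projection of $G_i$ to $Et^i$ gives $L_i$, and its intersection with $Et^i$ gives $K_i$. So again $g=36$.

Let the flags be general, and let an endomorphism of degree $-d<0$ preserve $G$. On $E[t^{\pm1}]$ it is $\vi t^{-d}$, where $\vi L_i\sbe L_{i-d}$ and $\vi K_i\sbe K_{i-d}$. Here $K_i=L_i=0$ for $i<0$, and $K_i=L_i=E$ for $i>3$. If $d\ge2$, then $\vi$ kills $L_1+K_2=E$. If $d=1$, then $\vi E\sbe K_3$, so $\vi K_2\sbe K_1\cap K_3=0$. Hence $\vi E=\vi L_1\sbe L_0$ and $\vi K_3\sbe K_2\cap L_0=0$. So $\vi$ kills $K_1+K_2+K_3=E$. In both cases the image of our endomorphism lies in $Y$. Since $G_i\cap Y=0$ for $i\le2$, the endomorphism kills $G_0,\dots,G_3$ and is zero.

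\subsection*{Case (M)}
Now $\det|_\gv$ is the square of a linear form. If it is zero, $\gv$ lies in a minimal left or right ideal. Otherwise $\gv$ contains an invertible matrix $g_0$, and $g_0^{-1}\gv$ is the sum of $\fK$ and a space of nilpotent matrices. So, up to left and right multiplication by invertible matrices, $\gv$ is contained in one of the spaces
\[
\gnr{E_{11},E_{12}},\qquad\gnr{E_{11},E_{21}},\qquad\gnr{1,E_{12}}.
\]
Write $W_0=\fK^2\otimes E$, where $\fK^2$ has the standard basis $b_1,b_2$. An admissible $G$ is a pair of subspaces $U_0=G_0$ and $U_1=t^{-1}G_1$ of $W_0$ with $\gv U_0\sbe U_1$. It is balanced if $U_0$ generates $W_0$. It is also balanced if neither $U_0$ nor $U_1$ contains a non-zero $D$-submodule, since then a map of negative degree kills $G_2=W_2$. Multiplying $U_0$ and $U_1$ by two invertible matrices preserves these conditions and commutes with $\Aut W=GL(E)$. So we may suppose that $\gv$ is one of the three spaces.

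In the first two cases let $\dim E=2$, so that $g=4$. In the first one take any plane $U_0$ and any hyperplane $U_1\supset b_1\otimes E$. In the second one take any line $U_0\subset b_2\otimes E$ and any plane $U_1$. Both families have dimension $5$, and their general members are balanced.

The third case leads to a matrix problem of the kind that arises for vector bundles on a cuspidal cubic (cf. \cite{dg4}). Consider $Z=(U_1\sbe W_0)$ as a representation of the Kronecker quiver. By \eqref{homext}, $U_0$ can be any subspace of $B=\Hom(R,Z)\sbe U_1$, where $R=(\gv\sbe D)$. The representation $R$ is a self-extension of the simple regular representation $R_0=(\fK b_1\subset\fK^2)$. Set $h=\Hom(R_0,-)$. For preinjective $Z$ we get a functorial exact sequence
\[
0\to h(Z)\to\Hom(R,Z)\to h(Z)\to0.
\]
Let $I_n$ be the indecomposable preinjective representation with $\dim U_1=n+1$ and $\dim E=n$. Then $\dim h(I_n)=1$, $\End I_n=\fK$, and $\Hom(I_n,I_{n'})=0$ for $n<n'$. Fix
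\[
Z=Z'\oplus Z'',\qquad Z'=(I_2\oplus I_3\oplus I_4)^2,\qquad Z''=(I_5\oplus I_6)^2.
\]
Since $\Hom(I_1,Z)=0$, the space $U_1$ contains no non-zero $D$-submodule. So every choice of $U_0\sbe B$ gives a balanced $G$.

The group $\Aut Z$ preserves $Z'$. Hence it preserves the flag
\[
h(Z')\subset\Hom(R,Z')+h(Z)\subset B.
\]
Its factors are $h(Z')$, $h(Z')\oplus h(Z/Z')$ and $h(Z/Z')$, of dimensions $6,10,4$. On $h(Z')$ and $h(Z/Z')$ the group acts by block triangular matrices with $2\times2$ blocks. So it acts on all three factors through a group of dimension at most $4(6+3)=36$. Fix a splitting of the flag, and let $U_0$ be a sum of subspaces of dimensions $3,5,2$ in the three factors. Then $\dim T=9+25+4=38$, and we can take $g=36$.

This completes the proof of Theorem~\ref{main}.\qed

\section{Examples}

\begin{exam}
Let $\Ga$ be any order in $M_2(K)$ and $\La=\kO+\varpi\Ga$. A maximal order containing $\Ga$ is an envelope of $\La$, and $\gv$ is the image of $\Ga$ in $M_2(\fK)$. It contains a matrix with different eigenvalues if and only if $\Ga$ has a non-trivial idempotent. So $\La$ is tame if and only if $\Ga$ is an Eichler order, of arbitrary level.

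Similarly, let $X,Y\in M_2(\fK)$ and $n\ge2$. The order $\fK\gnr{tX,tY}+t^nM_2(\fK[[t]])$ is tame if and only if the form $\det(\al X+\be Y)$ has two different linear factors.
\end{exam}

\begin{exam}\label{plane}
Let $\La=\kO[[u]]/(f)$, where $f$ has no multiple factors and is not divisible by $\varpi$. The $m_i$ are the multiplicities of the branches, and the $\la_i$ are their tangent directions. So, if $f$ has order $4$, then $\La$ is tame if and only if the initial form of $f$ has no triple factor. For instance, if $\kO$ is the Witt ring of $\fK$, then $f=p^2u^2+p^5+u^5$ gives a tame order for every $p$.

Over the same ring, the group ring of the cyclic group of order $p^3$ has $\Phi=\al\be^3$ for odd $p$, and $\Phi=\al(\al+\be)\be^2$ for $p=2$. We recover the known fact that it is tame only for $p=2$.
\end{exam}

\begin{exam}
Let $S$ be a local $\kO[[u]]$-algebra of global dimension $2$, free of finite rank. Let $f\in\rad S$ be a non-zero-divisor such that $fS=Sf$ and $\La=S/fS$ is an $\kO$-order. Consider the non-commutative surface singularity
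\[
A=\begin{pmatrix}S&fS\\S&S\end{pmatrix}.
\]
Its maximal \cm\ modules are the pairs of free $S$-modules $fF_0\sbe F_1\sbe F_0$, that is, the matrix factorizations of $f$. As in \cite{eis}, passing to $F_0/F_1$ gives a bijection between the indecomposable ones, except for $F_1=F_0=S$, and the indecomposable $\La$-lattices. The inverse map is the minimal free resolution. Thus Theorem~\ref{main} gives the \cm\ type of all these singularities. In particular, Example~\ref{plane} yields tame ones of mixed characteristic.

Let the characteristic of $\fK$ be different from $2$ and $3$, and let $\zeta$ be a primitive cube root of unity. Take $\kO=\fK[[x^3]]$,
\[
S=\fK\langle\!\langle x,y\rangle\!\rangle/(xy-\zeta yx),\qquad f=y^3+x^6/4.
\]
The element $a=x^{-2}y\in K\La$ satisfies $a^3=-1/4$ and $xax^{-1}=\zeta a$. So $\La$ has the type $(1,1,1)$, and $x$ permutes the three idempotents cyclically. Since $y=x^2a$, the order $\La$ is tame. The algebra $S[z]/(z^2-f)$ is the surface singularity of \cite[Example 4.2]{dga}, and $A$ is its skew group algebra for the involution $z\mapsto-z$. So that example corresponds to Case 2 in the proof of Proposition~\ref{pencil}.
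\end{exam}

\end{document}
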